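\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ft}{\mathfrak t}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\newcommand{\sect}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\newcommand{\num}[1]{\par\medskip(#1)\ }
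\newenvironment{st}[1]{\par\medskip\noindent\textsc{#1}.---\itshape}{\par}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textit{#1}.---}{\qed\par}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\textsc{Moduli spaces of semistable objects}}
\centerline{\textsc{of rank $r$ with Chern classes $c_1=0$, $c_2=r$ and $c_3=0$}}
\centerline{\textsc{on the cubic of $\PP^4$}}
\vspace{0.6cm}

\sect{1. Introduction}

\num{1.1} Let $X\subset\PP^4$ be a smooth complex cubic, $J$ its intermediate
Jacobian and $B\subset J$ its Fano surface of lines. We use the following
classical facts ([C-G], [B1], [Co]; see [Hu] ch.~5). The tangent space to $B$
at $\ell$ is the plane of $T_0J=\mathbb C^5$ defined by $\ell$. The difference
$\theta=B-B$ is a symmetric theta divisor, singular only at $0$, and $B$ has
class $\theta^3/3!$. We have $H^i(B,\QQ)=H^i(J,\QQ)$ for $i\le2$, and every
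numerically trivial line bundle on $B$ comes from $\Pic^0(J)$. The canonical
class of $B$ is the Pl\"ucker class. If $C\subset B$ is the curve of lines
meeting a given line, then
$$\theta_{|B}\equiv2C,\qquad K_B\equiv3C,\qquad C^2=5,\qquad
\chi(\cO_B)=6,\qquad h^0(K_B)=10.$$
We write $\cP$ for the Poincar\'e bundle on $J\times J$ and $t$ for an equation
of $\theta$. The line bundle $\theta_b=\cO_J(\theta)\otimes\cP_b$ has the
section $x\mapsto t(x+b)$.

\num{1.2} The Kuznetsov component $\cK\subset D^b(X)$ consists of the complexes
$E$ with $H^*(E)=H^*(E(-1))=0$. It carries a Serre-invariant stability
condition, unique up to the action of $\widetilde{GL}{}_2^+(\mathbb R)$ ([P-Y],
[F-P]). Let $M(v)$ be the moduli space of semistable objects of numerical class
$v$. The second Chern class defines a morphism $\pi:M(v)\to J$. We put
$$M_r=M(r[I_\ell]).$$
Its points have rank $r$ and Chern classes $c_1=0$, $c_2=r$, $c_3=0$. The space
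$M_1$ is $B$ ([P-Y]). The space $M_2$ is the Gieseker moduli space of sheaves
with these invariants ([L-Z], [Q]). For every $r\ge2$, the space $M_r$
compactifies the moduli space of Ulrich bundles of rank $r$ ([L-M-S], [F-P]).

\num{1.3} Druel [D], building on [M-T] and [I-M], proved that $M_2$ is the
blow-up of $J$ along a translate $\Sigma$ of $-B$, that is,
$M_2=\Proj_J\bigoplus_k I_\Sigma^k$. The four-dimensional spaces $M(v)$ were
later identified with the blow-up of $\theta$ at $0$ ([B+]). Li, Lin, Pertusi
and Zhao [L-L-P-Z] showed that every $M(v)$ is nonempty and irreducible. For $v$
primitive and $\dim M(v)>5$, they also showed that $\pi$ is surjective and that
its general fibre is a Fano variety. The class of $M_r$ is not primitive for
$r\ge2$.

We extend Druel's theorem to every rank by determining the graded algebra that
replaces the Rees algebra. Its piece of degree $k$ in rank $r$ is a
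Fourier--Mukai transform of its piece of degree $r$ in rank $k$.

\begin{st}{Theorem 1.4}
Let $X\subset\PP^4$ be a smooth cubic. For $r\ge1$, the space $M_r$ is a
projective variety of dimension $r^2+1$ with canonical Gorenstein singularities.
It carries an ample line bundle $\Theta$ such that
$\omega_{M_r}=\Theta^{-r}\otimes\pi^*\cO_J(2\theta)$. Let
$\pr:J\times M_k\to J$ be the projection and put
$$\cF_{r,k}=\bigl(R\pr_*(\Theta^r\otimes(1\times\pi)^*\cP)\bigr)^\vee .$$

{\rm(a)} For all $r\ge2$ and $k\ge1$, the complex $\cF_{r,k}$ is a sheaf,
isomorphic to $R\pi_*(\Theta^k_{M_r})$, and
$$M_r\simeq\Proj_J\Bigl(\cO_J\oplus\bigoplus_{k\ge1}\cF_{r,k}\Bigr).$$

{\rm(b)} For $r=2$, this is the blow-up of $J$ along a translate of $-B$.

{\rm(c)} For $r=3$, the morphism $\pi$ is not flat. Its general fibre is a
double cover of $\PP^5$ branched along a sextic.

{\rm(d)} For $r\ge4$, the morphism $\pi$ is flat. Every fibre
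$Y_x=\pi^{-1}(x)$ is a connected Gorenstein scheme of dimension $r^2-4$ with
$\omega_{Y_x}=\Theta^{-r}$, and for all $k\ge1$
$$H^0(Y_x,\Theta^k)\simeq H^0(M_k,\Theta^r\otimes\pi^*\cP_x)^* .$$
\end{st}

\num{1.5} Part (b) is Druel's theorem, which we deduce from (a). Part (a) is a
strange duality, and we prove it for every class of $\cK$ (4.3). Flatness is
settled only for the spaces $M_r$. For $r\ge3$ we make no claim about the
Gieseker compactification.

On curves, strange duality is due to Belkale [Be] and Marian--Oprea [M-O], and
its Fourier--Mukai form to Popa [P]. From [Be] and [M-O] we take the idea of
producing independent theta functions from the finitely many subobjects of a
general object, and from [M-O] the twist by a theta function of $J$. Those
proofs conclude with the Verlinde formula, which is not available here. We use
instead a vanishing theorem (4.1), proved with the Koszul resolution of a
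diagonal. On a Grassmannian, its analogue is a case of Bott's theorem.

\num{1.6} \textit{Stability in $\cK$} ([K1], [P-Y], [L-L-P-Z]).---The Serre
functor $S$ of $\cK$ satisfies $S^3=[5]$. Put $\tau=S^{-1}[2]$, so that
$\tau^3=[1]$ and $S=\tau^2[1]$, and put $\zeta=e^{i\pi/3}$. After normalisation,
the central charge identifies the numerical Grothendieck group of $\cK$ with
$\ZZ[\zeta]$, and $[I_\ell]=1$. The functor $\tau$ preserves stability,
multiplies classes by $\zeta$ and adds $1/3$ to the phase $\phi$. For real
$a,b,a',b'$ we have
\begin{equation}\label{chi}
\chi\bigl((a+b\zeta)u,(a'+b'\zeta)u\bigr)=-|u|^2(aa'+bb'+ba').
\end{equation}
By Serre duality, if $E$ and $F$ are semistable, then
\begin{equation}\label{ext}
\Ext^i(E,F)=0\quad\text{unless}\quad0\le\phi(F)+i-\phi(E)\le5/3.
\end{equation}

\num{1.7} \textit{Moduli}.---The stack $\fM(v)$ of semistable objects of class
$v$ and fixed phase is of finite type, and $M(v)$ is its good moduli space, a
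proper algebraic space ([B-L+] thm.~21.24). If a family $\cE$ over a smooth
projective curve defines a nonconstant map to $M(v)$, the class of
$R\pr_{X*}\cE$ is not proportional to $v$ ([B-L+] thm.~21.25).

By \eqref{ext}, $\fM(v)$ is smooth of dimension $|v|^2$. \'Etale locally on
$M(v)$ it is the quotient of a smooth affine variety by a reductive group
([A-H-R]). So $M(v)$ is normal with rational singularities ([Bo]). The
extensions of semistable objects of the same phase and of classes $v',v''$ form
a stack of dimension $|v'|^2+|v''|^2+|v'||v''|<|v'+v''|^2$. Hence the stable
locus is dense and $\dim M(v)=|v|^2+1$.

\num{1.8} \textit{Notation}.---Choose a $1$-cycle $z$ such that $3z$ is
homologous to a plane section of $X$, with trivial Abel--Jacobi difference. Let
$c(E)\in J$ be the Abel--Jacobi image of $c_2(E)-(\deg c_2(E))z$. Then
$c:K_0(X)\to J$ is additive and vanishes on line bundles. As $S^{-1}E$ is the
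projection of $E(2)[-3]$ to $\cK$, we get $c(\tau E)=-c(E)$. We set
$\pi(E)=c(E)$, and we omit pull-backs of line bundles from the notation. The
universal family is $\cE$, and $\RHom$ of families is taken relative to the
base. In sections 2 to 4, the class $u$ is primitive, $r,k\ge1$, and
$$v=ru,\qquad w=k\zeta u,\qquad\phi(w)=\phi(v)+1/3,\qquad
M=M(v),\qquad n=|v|^2 .$$
Thus $\chi(v,w)=0$.

\sect{2. General stable objects on the cubic of $\PP^4$}

The first lemma is a variant of the comparison between Brill--Noether loci and
extension loci in [L-L-P-Z].

\begin{st}{Lemma 2.1}
Let $I$ and $V$ be stable, with $\phi(I)<\phi(V)<\phi(I)+1$. Let $f:I\to V$ be a
nonzero map whose cone $F$ is not semistable. Then there is a stable object
$I_1$ with $\Hom(I_1,V)\ne0$ and $\phi(I)<\phi(I_1)<\phi(V)$, whose class lies
in the triangle with vertices $0$, $[I]$, $[V]$.
\end{st}

\begin{pf}
The triangle $V\to F\to I[1]$ shows that the Harder--Narasimhan phases of $F$
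lie in $[\phi(V),\phi(I)+1]$. The value $\phi(I)+1$ does not occur, since a
stable subobject of this phase would split the triangle. Let $F'\to F\to F''$ be
given by the first Harder--Narasimhan factor $F'$, and let $I'$ be the fibre of
$V\to F''$. We have a triangle $I\to I'\to F'$, so the phases of $I'$ lie in
$[\phi(I),\phi(I)+1)$.

Write classes as $\alpha[I]+\beta[V]$. The class of $F'$ satisfies $\beta>0$ and
$\alpha+\beta<0$. So that of $I'$ satisfies $\beta>0$ and $\alpha+\beta<1$. Let
$I_1$ be a stable subobject of the first Harder--Narasimhan factor of $I'$. As
$\beta>0$, we have $\phi(I_1)>\phi(I)$. Hence $\Hom(I_1,F''[-1])=0$, the map
$I_1\to V$ is nonzero, and $\phi(I_1)\le\phi(V)$. All stable factors of $I'$
therefore satisfy $\alpha,\beta\ge0$, and so $[I_1]$ satisfies
$\alpha,\beta\ge0$ and $\alpha+\beta<1$. In particular $I_1\not\simeq V$, whence
$\phi(I_1)<\phi(V)$.
\end{pf}

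\begin{st}{Lemma 2.2}
Fix classes $x,y$ with their phases, and let $V\in M(y)$ be general. Let $I$ be
any stable object of class $x$, and $f:I\to V$ a map whose cone $F$ satisfies
$\Ext^2(F,V)=0$. Then $\Ext^1(I,F)=0$. If $I$ is fixed before $V$ is chosen,
then $\Ext^1(I,V)=0$.
\end{st}

\begin{pf}
The triples $(I,V,f)$ form a stack of finite type. By generic smoothness, every
first order deformation $\xi\in\Ext^1(V,V)$ of a general $V$ lifts to a
deformation of any triple above $V$. This means that $\xi f=f\eta$ for some
$\eta\in\Ext^1(I,I)$, with $\eta=0$ if $I$ is fixed. The map $\xi\mapsto\xi f$
is onto $\Ext^1(I,V)$ because $\Ext^2(F,V)=0$. This proves the second assertion.
In the first case, $\Ext^1(I,I)\to\Ext^1(I,V)$ is onto, so $\Ext^1(I,F)$ embeds
in $\Ext^2(I,I)=0$.
\end{pf}

\begin{st}{Proposition 2.3}
{\rm(a)} Let $V\in M(v+w)$ be general. The semistable objects $E$ of class $v$
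with $\Hom(E,V)\neq0$ form a finite set $\{E_i\}$ of stable objects. A nonzero
map $E_i\to V$ has a semistable cone $F_i$, with $\RHom(E_i,F_i)=0$ and
$\Hom(E_j,F_i)\ne0$ for $j\ne i$.

{\rm(b)} Let $k>r+n$ and let $E$ be semistable of class $v$. Then
$\RHom(E,V)=0$ for general $V\in M(w)$.
\end{st}

\begin{pf}
Let $y$ be the class of $V$. In both cases $0<\phi(y)-\phi(v)\le1/3$ and
$0<\phi(y-v)-\phi(y)<1/3$. Let $\mathcal S$ be the set of stable objects $I$
with $\Hom(I,V)\ne0$ and $\phi(v)\le\phi(I)<\phi(y)$, whose class lies in the
triangle with vertices $0,v,y$. Only finitely many classes occur. If
$\Hom(E,V)\neq0$, some Jordan--H\"older factor of $E$ belongs to $\mathcal S$.

Let $I\in\mathcal S$ have maximal phase, and write $[I]=(a+b\zeta)u$, with
$0<a\le r$ and $b\ge0$. By 2.1, the cone $F$ of any nonzero map $I\to V$ is
semistable. Its phase lies in $(\phi(y),\phi(y-v)]$. By \eqref{ext},
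$\Ext^2(F,V)=0$ and $\Ext^i(I,F)=0$ for $i\ne0,1$. Lemma 2.2 then gives
$\Ext^1(I,F)=0$, so $\chi(I,F)\ge0$.

(a) By \eqref{chi}, this inequality reads $(a+b)(r-a)+b(k-b)\le0$. Since
$0\le b<k$, it forces $[I]=v$. Thus all elements of $\mathcal S$ have the same
phase, and the above applies to each of them. Consequently, if $\Hom(E,V)\ne0$,
then $E$ is stable, $F$ is semistable and $\RHom(E,F)=0$. So
$\RHom(E,E)\to\RHom(E,V)$ is an isomorphism. The map $E\to V$ then extends to no
nontrivial first order deformation of $E$, so the objects $E_i$ are isolated and
finite in number. For $j\neq i$, the composite $E_j\to V\to F_i$ is nonzero
because $\Hom(E_j,E_i)=0$.

(b) Here the inequality reads $b(k-b-a)\le a^2$. In the triangle we have
$k-b\ge ak/r$, so $b(k/r-1)\le a\le r$ and $b|u|^2<1$. But $b|u|^2$ is an
integer, since $[I]\bar u\in\ZZ[\zeta]$. Hence $b=0$. If $\Hom(E,V)\ne0$, we may
therefore take for $I$ a Jordan--H\"older factor of $E$. The second part of 2.2
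gives $\Ext^1(I,V)=0$, which contradicts $\chi(I,V)=0$. So $\Hom(E,V)=0$, and we
conclude by $\chi(E,V)=0$ and \eqref{ext}.
\end{pf}

\sect{3. Line bundles on the moduli spaces}

\num{3.1} We replace $M$ by a space of pairs in the style of Joyce and Song
[J-S]. Fix a nonzero semistable object $G$ with $2/3<\phi(G)-\phi(v)<1$. By
\eqref{ext}, $\RHom(-,G)=\Hom(-,G)$ is an exact functor on the abelian category
of semistable objects of phase $\phi(v)$. By \eqref{chi}, it kills no nonzero
object. So $U=\RHom(\cE,G)$ is a vector bundle on $\fM(v)$, of rank $s>0$. Let
$P$ be the open substack of its total space formed by the pairs $(E,f:E\to G)$
such that $f$ kills no nonzero subobject of $E$ in this category.

\begin{st}{Lemma 3.2}
The stack $P$ is a smooth, connected and proper algebraic space of dimension
$d=n+s$. The morphism $p:P\to M$ is projective and surjective, and it is a
$\PP^{s-1}$-fibration over the stable locus.
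\end{st}

\begin{pf}
A pair in $P$ has no nontrivial automorphism $g$, since $f$ kills the image of
$g-1$. Smoothness, connectedness and the description over the stable locus are
clear.

For projectivity we follow King [Ki]. Locally on $M$, the total space of $U$ is
the quotient stack of an affine variety by a reductive group. Its invariant
functions are those of $M$, because the scalars act with weight $-1$ on the
fibres of $U$. A one-parameter subgroup with a limit at $(E,f)$ corresponds to a
filtration $(E_{\ge j})_{j\in\ZZ}$ of $E$ such that $f$ kills $E_{\ge1}$. It
acts on $\det U^{-1}$ with weight $\sum_jj\,\chi(\mathrm{gr}_jE,G)$. If
$(E,f)\in P$, then $E_{\ge1}=0$, and the weight is negative unless the subgroup
is trivial. If $f$ kills $E'\ne0$, the filtration $E'\subset E$ with weights
$1,0$ has positive weight. By the Hilbert--Mumford criterion, $P$ is a geometric
invariant theory quotient, projective over $M$.
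\end{pf}

\medskip
For $F\in D^b(X)$ put $\cD_F=\det\RHom(\cE,F)^{-1}$. If $\chi(v,F)=0$, the
stabilisers of closed points act trivially on $\cD_F$, so it descends to $M$
([A] thm.~10.3). If $F$ is semistable of class $w$, then $\RHom(\cE,F)$ is
locally a square matrix, by \eqref{ext}. Its determinant is a section
$\vartheta(\cdot,F)$ of $\cD_F$, which vanishes at $E$ exactly when
$\Hom(E,F)\ne0$. As Faltings did on curves [Fa], we use these sections to prove
projectivity.

\begin{st}{Proposition 3.3}
If $F$ has class $w$, then $\cD_F$ is ample on $M$. In particular $M$ and $P$
are projective, and $Rp_*\cO_P=\cO_M$.
\end{st}

\begin{pf}
By 3.2, every curve in $M$ is dominated by a smooth projective curve carrying a
family $\cE$. By Riemann--Roch, the degree of $\cD_F$ on it is
$\chi(R\pr_{X*}\cE,F)$. This is nonzero by (1.7), and it depends linearly on the
class of $F$. We may therefore assume $k>r+n$.

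By 2.3(b), on every subvariety $Y$ of positive dimension, $\cD_F$ is numerically
equivalent to an effective Cartier divisor. This divisor is nonzero, since $Y$
contains a curve. By induction $\cD_F^{\dim Y}\cdot Y>0$, and the
Nakai--Moishezon criterion for algebraic spaces applies ([Ko2] thm.~3.11). The
last assertion holds because $M$ has rational singularities and the general
fibre of $p$ is a projective space ([Ko1] thm.~7.1).
\end{pf}

\begin{st}{Lemma 3.4}
The line bundle $\lambda(F)=\cD_F\otimes\cP_{c(F)}$ on $P$ depends only on the
numerical class of $F$. For $F\in\cK$ we have
$\det\RHom(F,\cE)^{-1}\otimes\cP_{c(F)}\simeq\lambda(\tau^2F)$.
\end{st}

\begin{pf}
The second assertion follows from $c(\tau^2F)=c(F)$ and from Serre duality,
\begin{equation}\label{serre}
\RHom(F,\cE)^\vee\simeq\RHom(\cE,\tau^2F)[1].
\end{equation}
The map $\lambda$ is additive on $K_0(X)$. Since $CH_0(X)=\ZZ$ and lines
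generate $CH_1(X)$ ([Sh]), the numerically trivial classes are generated by the
$[I_\ell]-[I_{\ell'}]$. Let $\cI$ be the universal ideal sheaf over $B$. We must
show that $\ell\mapsto\lambda(I_\ell)$ is constant. Equivalently, the first
Chern classes of $\det\RHom(\cE,\cI)^{-1}$ and of $\cP$ must have opposite
components in $H^1(P)\otimes H^1(B)$.

By Grothendieck--Riemann--Roch, the first component is obtained by pairing the
$H^1\otimes H^3(X)$ components of $c_2(\cE)$ and $c_2(\cI)$ through the
intersection form of $X$. These components describe the Abel--Jacobi maps on
$H_1$, and the intersection form is the polarisation of $J$. So the two classes
agree up to a sign which does not depend on the family $\cE$.

To find the sign, take $\cE=\cI$ over $B$. The bundle $\det\RHom(\cI,\cI)^{-1}$
on $B\times B$ restricts to $-K_B$ on the diagonal. By \eqref{serre} and
$1+\zeta^2=\zeta$, its restrictions to the two factors add up numerically to
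$\cD_{\tau I_\ell}$. Its $H^1\otimes H^1$ component thus restricts on the
diagonal to $-K_B-\cD_{\tau I_\ell}$, which is anti-ample by 3.3. That of $\cP$
restricts to the ample class $2\theta_{|B}$. The sign is $-1$.
\end{pf}

\medskip
By 3.3, $\Pic(M)\to\Pic(P)$ is injective. We define $\Theta=\Theta_M$ as the
ample line bundle on $M$ which pulls back to $\lambda(\zeta u)$. On $P\times P$,
with its two families $\cE_1,\cE_2$, Lemma 3.4 and the see-saw principle give
\begin{equation}\label{box}
\det\RHom(\cE_1,\cE_2)^{-1}\simeq
\bigl(\lambda(v)\boxtimes\lambda(\zeta^2v)\bigr)\otimes\cP^{-1}.
\end{equation}

\begin{st}{Proposition 3.5}
The variety $M$ has canonical Gorenstein singularities, and
$\omega_M=\Theta^{-r}\otimes\pi^*\cO_J(2\theta)$.
\end{st}

\begin{pf}
The bundle $\det\RHom(\cE,\cE)$ descends to $M$ and equals $\omega_M$ on the
stable locus. Restricting \eqref{box} to the diagonal identifies it with
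$\Theta^{-r}\otimes\cO_J(2\theta)$. The strictly semistable locus is the union
of the images of the $M(iu)\times M((r-i)u)$, of codimensions
$2i(r-i)|u|^2-1$. It contains a divisor only if $r=2$ and $|u|=1$.

In that case, at a general point of the divisor, the local model is
$\mathbb A^4\times\mathbb A^2$, where $\mathbb G_m$ acts on the last two
coordinates $x,y$ with weights $1,-1$. The contraction of $dx\wedge dy$ with
$x\partial_x-y\partial_y$ is $d(xy)$, so a generator of $\det\RHom(\cE,\cE)$
gives a generator of $\omega_M$. The formula thus holds in codimension one,
hence everywhere by normality. Rational Gorenstein singularities are canonical.
\end{pf}

\begin{st}{Lemma 3.6}
If $|y|^2>4$, then $\pi:M(y)\to J$ is surjective.
\end{st}

\begin{pf}
Write $y=my_0$ with $y_0$ primitive. The image contains the sum of $m$ copies of
$\pi(M(y_0))$. If $|y_0|^2>4$, then $\pi(M(y_0))=J$ by [L-L-P-Z], as recalled in
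(1.3). If $|y_0|^2=3$, it is a theta divisor ([B+]) and $m\ge2$. Otherwise
$|y_0|=1$, it is a translate of $\pm B$, and $m\ge3$. The Pontryagin square of
$\theta^3/3!$ is $6\theta$, so $B+B$ is an ample divisor and $B+B+B=J$.
\end{pf}

\sect{4. Theta functions on the moduli spaces}

\begin{st}{Proposition 4.1}
Let $e\in J\setminus\theta$ and $L=\det U^{-1}\otimes\lambda(-v)\otimes\theta_e$.
Let $0\le i<d$, let $G_1,\dots,G_i\in D^b(X)$, and put
$W=\bigotimes_{j=1}^i\RHom(\cE,G_j)$. Then $R\Gamma(P,L\otimes W)=0$.
\end{st}

\begin{pf}
We show that the identity of $R\Gamma(P,L\otimes W)$ is zero.

\smallskip
\textit{The diagonal}.---On $P\times P$, let $(\cE_1,f_1)$ and $(\cE_2,f_2)$ be
the universal pairs. Define $\cT$ by the triangle
\begin{equation}\label{T}
\RHom(\cE_1,\cE_2)\xrightarrow{\ f_2\ }\RHom(\cE_1,G)\longrightarrow\cT .
\end{equation}
At each point, $\Hom(E_1,E_2)\to\Hom(E_1,G)$ is injective, because $f_2$ does
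not kill the image of a nonzero map. With \eqref{ext}, this shows that $\cT$ is
a vector bundle, of rank $d$. Let $\sigma\in H^0(\cT)$ be the image of $f_1$.
After any base change, $\sigma$ vanishes if and only if $f_1=f_2g$ for some
$g:\cE_1\to\cE_2$, and $g$ is then unique. Such a $g$ is fibrewise injective,
since $f_1$ kills its kernel, so it is an isomorphism. The zero scheme of
$\sigma$ is therefore the diagonal $\Delta$, and the Koszul complex of $\sigma$
resolves $\cO_\Delta$. Consider its subcomplexes
$$\cC_j=[\Lambda^j\cT^\vee\to\dots\to\cT^\vee\to\cO],$$
with their augmentations $\cC_j\to\cO_\Delta$. The projection onto the last term
gives a map $\kappa:\cO_\Delta\simeq\cC_d\to\det\cT^{-1}[d]$. As $i<d$, the
composite of $\cC_i\to\cO_\Delta$ with $\kappa$ is zero.

\smallskip
\textit{A lifting}.---The complex $\cC_1^\vee=[\cO\to\cT]$ is the fibre of
$\sigma$. By \eqref{T}, the section $f_1$ induces a map
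$\cC_1^\vee\to\RHom(\cE_1,\cE_2)$. On $\Delta$, it sends the section $1$ to an
endomorphism $g$ of $\cE$ with $fg=f$, that is, to the identity. Composition of
morphisms now gives maps
$$\RHom(\cE_2,G_j)\longrightarrow\RHom(\cE_1,G_j)\otimes\cC_1$$
which lift the restriction to $\Delta$. Take their tensor product, followed by
the exterior product $\cC_1^{\otimes i}\to\cC_i$. We find that the restriction
map $\rho:\pr_2^*W\to\Delta_*W=\pr_1^*W\otimes\cO_\Delta$ factors through
$\pr_1^*W\otimes\cC_i$. Hence $(1\otimes\kappa)\circ\rho=0$.

\smallskip
\textit{Duality}.---The section $t(c(E_1)-c(E_2)+e)$ of
$(\theta_e\boxtimes\theta_{-e})\otimes\cP^{-1}$ vanishes nowhere on $\Delta$. By
\eqref{box} and \eqref{T}, it defines a map $\det\cT^{-1}\to L\boxtimes L'$ for
some line bundle $L'$. Restricting to $\Delta$ gives
$L'=\omega_P\otimes L^{-1}$. Compose $(1\otimes\kappa)\circ\rho$ with this map
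and twist by $\pr_2^*L$. With $H=L\otimes W$, we obtain that the composite
$$\pr_2^*H\longrightarrow\Delta_*H\longrightarrow
\pr_1^*H\otimes\pr_2^*\omega_P[d]=\pr_1^!H$$
is zero. Its second arrow is $\pr_1^*H$ tensored with a generator of the
one-dimensional space $\Ext^d(\cO_\Delta,\pr_2^*\omega_P)$. Up to a nonzero
scalar, it is therefore the counit $\Delta_*\Delta^!\pr_1^!H\to\pr_1^!H$. By
Grothendieck duality, the composite is adjoint to the evaluation map
$R\Gamma(H)\otimes\cO_P\to H$, which is in turn adjoint to the identity of
$R\Gamma(H)$.
\end{pf}

\begin{st}{Proposition 4.2}
Let $V\in M(v+w)$ be general, and let $Z=\{E_i\}\subset M$ be the reduced finite
set of {\rm2.3(a)}. For every $b\in J$ with $c(V)+b\notin\theta$ we have
$$R\Gamma(M,I_Z\otimes\Theta^k\otimes\theta_b)=0 .$$
The same holds for $k=0$, with $V$ any stable object of class $v$ and $Z=\{V\}$.
\end{st}

\begin{pf}
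Put $K=\RHom(\cE,V)$ and $e=c(V)+b$. The tautological section of $U$ vanishes
nowhere on $P$. Its Koszul complex resolves $\cO_P$ by the bundles
$\Lambda^jU^\vee$ with $1\le j\le s$. Each is a direct summand of
$\det U^{-1}\otimes U^{\otimes(s-j)}$, and $n+s-j<d$. Proposition 4.1 therefore
gives
\begin{equation}\label{van}
R\Gamma\bigl(P,\lambda(-v)\otimes\theta_e\otimes K^{\otimes n}\bigr)=0 .
\end{equation}
Outside $p^{-1}(Z)$, the complex $K[1]$ is a vector bundle of rank $n$. At $E_i$
we have $\RHom(E_i,E_i)\simeq\RHom(E_i,V)$. So along $p^{-1}(E_i)$ the complex
$K[1]$ is locally $[\cO\to\cO^{n+1}]$, the map being given by local coordinates
of $M$ at $E_i$. Its derived exterior power $\Lambda^n(K[1])$ is then locally
the truncated Koszul complex of these coordinates, which resolves $p^*I_Z$. As
$p^{-1}(Z)$ has codimension $n+1\ge2$, it follows that
$$\Lambda^n(K[1])\simeq p^*I_Z\otimes\det K^{-1}
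=p^*I_Z\otimes\lambda(v)\otimes\Theta^k\otimes\cP_{c(V)}^{-1}.$$
This complex is a direct summand of $K^{\otimes n}[n]$. We conclude by
\eqref{van} and $Rp_*p^*I_Z=I_Z$.
\end{pf}

\medskip
Put $N=M(w)$. The determinant $\vartheta(E,F)$ is a section of a line bundle on
$M\times N$. By 3.4 and the see-saw principle, this line bundle is
$(\Theta_M^k\boxtimes\Theta_N^r)\otimes\cP^{-1}$.

\begin{st}{Theorem 4.3}
Let $u$ be any primitive class and $r,k\ge1$, with $(|u|,r,k)\ne(1,1,1)$.

{\rm(a)} For every $b\in J$, the bundles $\Theta_M^k\otimes\theta_b$ and
$\Theta_N^r\otimes\theta_b$ have no higher cohomology. The section
$\vartheta(E,F)\,t(c(E)+c(F)+b)$ induces an isomorphism
$$H^0(N,\Theta_N^r\otimes\theta_b)^*\simeq H^0(M,\Theta_M^k\otimes\theta_b).$$

{\rm(b)} Let $\pr:J\times N\to J$ be the projection. The section $\vartheta$
induces an isomorphism
$$\bigl(R\pr_*(\Theta_N^r\otimes\cP^{-1})\bigr)^\vee\simeq R\pi_*\Theta_M^k .$$
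Both sides are sheaves, with fibre $H^0(N,\Theta_N^r\otimes\cP_x^{-1})^*$ at
every $x\in J$.

{\rm(c)} If $\pi:M\to J$ is surjective, then $R\pi_*\cO_M=\cO_J$.
\end{st}

\begin{pf}
(a) We have $|v+w|^2=|u|^2(r^2+rk+k^2)>4$. By 3.6, a general $V\in M(v+w)$
satisfies $c(V)+b\notin\theta$. By 4.2, the bundle $\Theta_M^k\otimes\theta_b$
has no higher cohomology, and restriction to $Z$ is bijective on its sections.
Since $c(E_i)+c(F_i)=c(V)$, Proposition 2.3(a) shows that
$\vartheta(\cdot,F_i)\,t(c(\cdot)+c(F_i)+b)$ is nonzero at $E_i$ and zero at
$E_j$ for $j\ne i$. These sections form a basis, so the map in (a) is
surjective.

Now apply the same argument to the pair $(w,\zeta^2v)$. We have
$c(\tau^2E)=c(E)$, and by \eqref{serre} the sections $\vartheta(\cdot,\tau^2E)$
and $\vartheta(E,\cdot)$ have the same divisor on $N$. This gives the vanishing
on $N$ and the surjectivity of the transposed map.

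(b) Put $\mathcal V=R\pi_*\Theta_M^k$ and
$\mathcal W=R\pr_*(\Theta_N^r\otimes\cP^{-1})$. The section $\vartheta$ is an
element of $H^0(J,\mathcal V\otimes\mathcal W)$, that is, a map
$\gamma:\mathcal V^\vee\to\mathcal W$. By Serre duality,
$$R\Gamma(J,\mathcal V^\vee\otimes\theta_b^{-1})\simeq
R\Gamma(M,\Theta_M^k\otimes\theta_b)^*[-5].$$
For each $y\in J$, the section $x\mapsto t(x+y+b)$ spans $H^0(\theta_{b+y})$. So
multiplication by $t(x+c(F)+b)$ on $J\times N$, followed by the trace along $J$,
gives an isomorphism
$$R\Gamma(J,\mathcal W\otimes\theta_b^{-1})\simeq
R\Gamma(N,\Theta_N^r\otimes\theta_b)[-5].$$
Under these identifications, $R\Gamma(\gamma\otimes\theta_b^{-1})$ is
contraction with the section in (a), so it is an isomorphism for every $b$. The
cone of $\gamma$, twisted by $\theta_0^{-1}$, thus has zero Fourier--Mukai
transform. It is zero by [Mu].

Locally, $\mathcal W$ is a complex of vector bundles in degrees $\ge0$ which
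computes the cohomology of the fibres. Its dual lies in degrees $\le0$, whereas
$\mathcal V$ lies in degrees $\ge0$. The last assertion follows.

(c) By 4.2 with $k=0$, the map $R\Gamma(J,\theta_b)\to R\Gamma(M,\theta_b)$ is
an isomorphism for every $b$. Apply [Mu] to the cone of $\cO_J\to R\pi_*\cO_M$.
\end{pf}

\sect{5. The moduli space of rank $r$ on the cubic of $\PP^4$}

\num{5.1} We now take $u=1$. The functor $\tau$ identifies $(M_k,\Theta)$ with
$(N,\Theta_N)$ and changes the sign of $c$. For $(r,k)\neq(1,1)$, Theorem 4.3(b)
becomes
\begin{equation}\label{main}
R\pi_*\Theta^k_{M_r}\simeq\cF_{r,k},\qquad
\cF_{r,k}\otimes\mathbb C(x)=H^0(M_k,\Theta^r\otimes\cP_x)^*,\qquad
\mathrm{rk}\,\cF_{r,k}=\chi(M_k,\Theta^r).
\end{equation}
Since the higher direct images vanish, $\cF_{r,k}$ is locally free over any open
set above which $\pi$ is flat, with fibre $H^0(\pi^{-1}(x),\Theta^k)$.
Evaluation at $F\in M_k$ then corresponds to the section
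$\vartheta(\cdot,\tau F)$. By 3.5 and (1.1) we have $\Theta\equiv C$ on $M_1=B$,
so
\begin{equation}\label{one}
\mathrm{rk}\,\cF_{r,1}=6+\tfrac52r(r-3)>0\qquad(r\ge2).
\end{equation}
In particular, for $r\ge2$ the morphism $\pi$ is surjective and
$R\pi_*\cO_{M_r}=\cO_J$.

The sheaf $\cF_{2,1}$ is related to the theta-dual of $B$, studied by
Pareschi--Popa [P-P] and H\"oring [H\"o]. We compute it directly.

\begin{st}{Proposition 5.2}
There is $b\in J$ such that $\cF_{2,k}=I_\Sigma^k\otimes\theta_b^k$ for all $k$,
where $\Sigma=-b-B$.
\end{st}

\begin{pf}
By (1.1), $\Theta_B^2=\theta_{b|B}$ for some $b$. Let $\Sigma\subset J$ be the
scheme of those $x$ for which $t(\cdot+b+x)$ vanishes on $B$. The transpose of
restriction from $J$ to $B$ is a map $\cF_{2,1}\to\theta_b$ with image
$I_\Sigma\otimes\theta_b$. It is injective, because $\cF_{2,1}=\pi_*\Theta$ is
torsion free of rank $1$.

Since $\theta=B-B$, the scheme $\Sigma$ contains $-b-B$. A tangent vector to
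$\Sigma$ at $-b-\ell$ is tangent to $\theta$ at $\ell'-\ell$ for all $\ell'$. So
it lies in all the hyperplanes spanned by $\ell$ and a disjoint line $\ell'$,
and their intersection is $\ell$. Thus $-b-B$ is a smooth connected component of
$\Sigma$. By \eqref{main} for $(r,k)=(1,2)$, we have
$R\Gamma(J,I_\Sigma\otimes\theta_{b+y})=0$ for general $y$. Hence
$h^0(\Sigma,\theta_{b+y})=1$. Each connected component of $\Sigma$ carries a
nonzero section, so $\Sigma=-b-B$.

The morphism $\pi:M_2\to J$ is birational by (5.1). We can write
$\Theta=\pi^*\theta_b(-D)$ with $D$ exceptional and $\pi_*\cO(-D)=I_\Sigma$. By
3.5, the exceptional divisor $K_{M_2/J}-2D$ is linearly equivalent to a
pull-back, so it is zero. In particular $D$ is effective. Let $D_0$ be a
component of $D$ of multiplicity $m$. Its discrepancy is $2m$, and $I_\Sigma$
vanishes to order at least $m$ along it. As $\Sigma$ is smooth of codimension
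$3$, this gives $2m\ge3m-1$, so $m=1$. The only divisor of discrepancy $2$ with
centre in $\Sigma$ is the exceptional divisor of the blow-up of $\Sigma$. Hence
$D$ is this divisor and $\pi_*\cO(-kD)=I_\Sigma^k$.
\end{pf}

\begin{st}{Proposition 5.3}
The morphism $\pi:M_3\to J$ is not flat. On its general fibre $Y$, the system
$|\Theta|$ defines a double cover of $\PP^5$ branched along a sextic.
\end{st}

\begin{pf}
The sheaf $\cF_{3,1}$ has rank $6$. Its fibre has dimension $10$ at the point
$x$ where $\Theta_B^3\otimes\cP_x=\omega_B$. So $\pi$ is not flat.

The general fibre $Y=\pi^{-1}(x)$ is an integral fivefold with canonical
Gorenstein singularities, and $\omega_Y=\Theta^{-3}$. We have $\chi(\cO_Y)=1$
and $\chi(\Theta)=6$. By Kawamata--Viehweg vanishing,
$\chi(\Theta^{-1})=\chi(\Theta^{-2})=0$. With Serre duality these values give
$\chi(\Theta^k)=\binom{k+5}5+\binom{k+2}5$. Thus $\Theta^5=2$, $h^0(\Theta)=6$
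and $h^0(\Theta^2)=21$.

We claim that $\Sym^2H^0(\Theta)\to H^0(\Theta^2)$ is surjective, hence
bijective. Its image contains the sections
$\vartheta(\cdot,\tau I_\ell\oplus\tau I_{\ell'})$. If these do not span, then
by (5.1) a nonzero section of $\Theta^3\otimes\cP_x$ on $M_2$ vanishes at all
the points $I_\ell\oplus I_{\ell'}$. By 5.2, a divisor of
$|\theta_b^3\otimes\cP_x|$ then contains $B+B$. The sum map $B\times B\to B+B$
has degree $2$, since $M_2\to J$ is birational. So $B+B$ has class $3\theta$
(see 3.6) and equals this divisor. This happens for only finitely many $x$,
which proves the claim.

The image of the rational map $Y\dashrightarrow\PP^5$ is nondegenerate, has
degree at most $\Theta^5=2$, and lies in no quadric. So it is $\PP^5$. By
Fujita's inequality ([F] thm.~4.2), the base locus has dimension less than
$\dim Y+\Theta^5-h^0(\Theta)=1$. Let $\Gamma$ be the intersection of four
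general members of $|\Theta|$. It is a Gorenstein curve, integral by Bertini's
theorem. Its dualising sheaf is $\Theta_{|\Gamma}$, of degree $2$, so $\Gamma$
has arithmetic genus $2$ and $|\Theta|$ cuts out its canonical pencil. This
pencil has no base point ([H] thm.~1.6). Hence $|\Theta|$ has none, and it
defines a finite morphism of degree $2$. The branch divisor is a sextic because
$\omega_Y=\Theta^{-3}$.
\end{pf}

\begin{st}{Lemma 5.4}
For $r\ge4$, all fibres of the sum map $B^r\to J$ have codimension $5$.
\end{st}

\begin{pf}
It suffices to treat $r=4$. Suppose that an irreducible subvariety $W$ of
dimension at least $4$ lies in a fibre. The differential is not surjective along
$W$, so by (1.1) the four lines of any point of $W$ lie in a hyperplane. A
hyperplane section of $X$ contains finitely many lines, except for finitely many
cones, whose lines form a curve. The fourth power of such a curve is not
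contracted. By a dimension count, a general hyperplane section $S$ therefore
contains the four lines of a point of $W$.

Their sum $\delta\in\Pic(S)$ has the same image in $J$ as all its monodromy
conjugates. It has degree $4$, so it is not proportional to the hyperplane
class. The monodromy acts irreducibly on $H^2(S,\QQ)_{\rm prim}$, so the
differences of the conjugates of $\delta$ span this space. The difference of any
two lines of $S$ is then a torsion point of $J$. This is absurd, since these
differences are dense in $\theta$ as $S$ varies, and their order is bounded.
\end{pf}

\num{5.5} Let $\fM_r$ be the stack with moduli space $M_r$. Cohomology has
rational coefficients. We have $\fM_1=B\times B\mathbb G_m$, so
$A=H^*(\fM_1)=H^*(B)[\xi]$ with $\deg\xi=2$.

The K\"unneth components of $\ch(\cE^\vee)$ in $H^{>0}(\fM_r)$ are spanned by
ten classes in each odd degree, indexed by a basis of $H^3(X)$, and by two
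classes in each even degree. The latter are the components of
$\ch\RHom(\cE,I_\ell)$ and $\ch\RHom(\cE,\tau I_\ell)$; they suffice because
$\RHom(\cE,\cO_X(-1))=\RHom(\cE,\cO_X(-2))=0$. For $r=1$, their leading terms in
$\xi$ are nonzero multiples of $\alpha\xi^{j-1}$, of $\xi^j$ and of
$C\xi^{j-1}$, where $\alpha$ runs through a basis of $H^1(B)$. So they form a
basis of a graded subspace $\ft\subset A^{>0}$. We obtain an algebra map
$\Sym(\ft)\to H^*(\fM_r)$, where $\Sym$ is taken in the graded sense. Its
composite with the pull-back by direct sum is
$$\psi:\Sym(\ft)\to A^{\otimes r},\qquad
a\in\ft\longmapsto\textstyle\sum_i\pr_i^*a .$$
We need three properties of $\ft$.

(i) We have $\ft^1=H^1(B)$ and $\ft^2=\langle\xi,C\rangle$. Indeed, by
Riemann--Roch on the universal line, the components of $\ch(\cI)$ in $H^2(B)$
are multiples of the Pl\"ucker class.

(ii) If $0\ne\alpha\in H^1(B)$, then $\alpha C\notin\ft^3$. Indeed
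$\alpha C\ne0$ by hard Lefschetz, and every nonzero element of $\ft^3$ involves
$\xi$.

(iii) If $x=\xi+aC$ with $a\in\QQ$, then $\ft^4\ne\langle x^2,Cx\rangle$.
Indeed, by the proof of 4.2 with $n=1$ and $k=0$, the complex
$\RHom(\cI,I_\ell)[1]$ is the ideal of a point twisted by a line bundle. So
$\ft^4$ contains $\frac12(x+a'C)^2-[\mathrm{pt}]$ for some $a'\in\QQ$. This
class lies in $\langle x^2,Cx\rangle$ only if $5a'^2=2$.

\begin{st}{Lemma 5.6}
For $r\ge4$, the map $\psi$ is injective in degrees $\le8$.
\end{st}

\begin{pf}
The length of a monomial of $\Sym(A^{>0})$ is its number of factors. Let $\mu$
send a monomial to the sum, over all partitions of its factors into blocks, of
the monomials obtained by multiplying out each block in $A$, with the usual
signs. It is a linear automorphism of $\Sym(A^{>0})$. By M\"obius inversion,
$\mu^{-1}$ is the same sum with a coefficient $(-1)^{m-1}(m-1)!$ for each block
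of size $m$. We have $\psi=\iota\circ\mu$, where $\iota$ sums over all ways of
placing the factors of a monomial in distinct factors of $A^{\otimes r}$. The
kernel of $\iota$ is spanned by the monomials of length $>r$.

Let $R\ne0$ be homogeneous of degree $\le8$ with $\psi(R)=0$. Then $\mu(R)$ has
no term of length $\le4$. Write $A^{>0}=H^1\oplus H^2_0\oplus A'$, where
$H^1=H^1(B)$, $H^2_0=C^\perp\subset H^2(B)$ and $A'=\ft^2\oplus A^{\ge3}$. By
(1.1), $H_0^2\simeq\Lambda^2H^1/\QQ\theta$. Decompose $R$ into its components
$R_{j,l}\in\Lambda^jH^1\otimes\Sym^lA'$. Choose $(j,l)$ lexicographically
maximal with $R_{j,l}\neq0$, and write $j=2m+\epsilon$ with
$\epsilon\in\{0,1\}$. As $j+2l\le8$, we have $m+\epsilon+l\le4$.

The component of $\mu(R)$ in
$\Sym^mH_0^2\otimes\Lambda^\epsilon H^1\otimes\Sym^lA'$ therefore vanishes. A
factor in $H^2_0$ can only come from a block of two elements of $H^1$. By
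maximality, this component is thus $(\nu\otimes1)R_{j,l}$, where $\nu$ is, up to
a nonzero scalar, the transpose of the exterior product
$$\Sym^m(\theta^\perp)\otimes\Lambda^\epsilon H_1\longrightarrow\Lambda^jH_1,
\qquad\theta^\perp\subset\Lambda^2H_1 .$$
This product is surjective for $j\ne2$: in a monomial of degree $j\neq2$ in a
symplectic basis, one can form $m$ disjoint pairs of non-conjugate vectors.
Hence $j=2$, and $R_{2,l}$ is a multiple of $\theta\in\Lambda^2H^1$.

Since $\mu(R)\ne0$, the element $R$ has a term of length $\ge5$. As $j=2$, the
only possibility is $l=3$ and $\mu(R)=R_{2,3}=\theta\cdot q$, where $q$ is a
nonzero cubic form in $\xi,C$. So $\mu^{-1}(\theta\cdot q)$ lies in $\Sym(\ft)$.
We sort its terms by the degrees of their factors, and write $[\ ]$ for a
product taken in $A$.

The terms of degrees $(1,3,2,2)$ show that, for all $\alpha\in H^1$,
$$[\alpha\xi]\otimes\partial_\xi q+[\alpha C]\otimes\partial_Cq
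\in\ft^3\otimes\Sym^2\ft^2.$$
By (ii), $\partial_Cq=a\,\partial_\xi q$ for some $a\in\QQ$. After scaling,
$q=x\cdot x\cdot x$ with $x=\xi+aC$. The term of degrees $(1,1,4,2)$ is
$-3\,\theta\cdot[x^2]\cdot x$, so $[x^2]\in\ft^4$. Since $[\theta]=2C$, the term
of degrees $(4,2,2)$ is $12\,[Cx]\cdot x\cdot x+6\,[x^2]\cdot C\cdot x$, so
$[Cx]\in\ft^4$. This contradicts (iii).
\end{pf}

\begin{st}{Proposition 5.7}
For $r\ge4$, the morphism $\pi:M_r\to J$ is flat.
\end{st}

\begin{pf}
In (3.1), replace $G$ by $G^{\oplus5}$. The stack of inclusions $E'\subset E$
has dimension at most $\dim\fM_r$ by (1.7), and killing $E'\neq0$ imposes at
least $5$ conditions on $f$. The complement of $P$ in the total space of $U$
thus has codimension at least $5$, and $H^i(\fM_r)=H^i(P)$ for $i\le8$.

By the proof of 4.1, the diagonal of $P$ has class $c_d(\cT)$. As in [E-S] and
[B2], its K\"unneth components span $H^*(P)$, and by Riemann--Roch they are
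polynomials in those of $\ch(\cE^\vee)$. So $\Sym(\ft)\to H^*(\fM_r)$ is
surjective in degrees $\le8$. By 5.6, the pull-back
$H^i(\fM_r)\to H^i(\fM_1^r)$ is injective for $i\le8$.

Suppose that a fibre of $\fM_r\to J$ has a component $\mathfrak Z$ of
codimension $\le4$. Its class is nonzero, because its inverse image in the
projective variety $P$ is nonempty. So $\mathfrak Z$ meets the image of
$\fM_1^r$. As $\fM_r$ is smooth, the inverse image of $\mathfrak Z$ in $B^r$
then has codimension $\le4$. This contradicts 5.4.

Hence all fibres of $\fM_r\to J$ have codimension $5$, and this morphism is flat
because its source and target are smooth. Rings of invariants under a reductive
group are direct summands, so $M_r\to J$ is flat too.
\end{pf}

\begin{pf}[Proof of Theorem 1.4]
The first assertions follow from (1.7), 3.3 and 3.5. Since $\Theta$ is ample and
$\pi_*\cO_{M_r}=\cO_J$, part (a) follows from \eqref{main}. Parts (b) and (c)
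are 5.2 and 5.3. Part (d) follows from 5.7, 3.5 and (5.1).
\end{pf}

\begin{st}{Corollary 5.8}
Let $Y$ be any fibre of $M_r\to J$ with $r\ge4$, or a general fibre with $r=3$.
Then
$$h^0(Y,\Theta)=6+\frac{5r(r-3)}2,\qquad
h^0(Y,\Theta^2)=\binom r2+18\binom r3+59\binom r4+43\binom r5 .$$
\end{st}

\begin{pf}
The first formula is \eqref{one}. By \eqref{main}, the second number is
$\chi(M_2,\Theta^r)$, a polynomial of degree $5$ in $r$. For $r=-2,-1,0$ we have
$R\pi_*\Theta^r=\theta_b^r$ by 5.2, which gives the values $-32,-1,0$. For
$r=1,2,3$ its values are the ranks of $\cF_{r,2}$, namely $0,1,21$. These six
values determine it.
\end{pf}

\bigskip
\centerline{\textbf{References}}
\medskip
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
[A] J. Alper, \textit{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier
63 (2013).

[A-H-R] J. Alper, J. Hall, D. Rydh, \textit{A Luna \'etale slice theorem for
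algebraic stacks}, Ann. of Math. 191 (2020).

[B+] A. Bayer, S. Beentjes, S. Feyzbakhsh, G. Hein, D. Martinelli, F. Rezaee,
B. Schmidt, \textit{The desingularization of the theta divisor of a cubic
threefold as a moduli space}, Geom. Topol. 28 (2024).

[B-L+] A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, P. Stellari,
\textit{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

[B1] A. Beauville, \textit{Les singularit\'es du diviseur $\Theta$ de la
jacobienne interm\'ediaire de l'hypersurface cubique dans $\PP^4$}, Lecture
Notes in Math. 947 (1982).

[B2] A. Beauville, \textit{Sur la cohomologie de certains espaces de modules de
fibr\'es vectoriels}, in Geometry and analysis (Bombay, 1992), Tata Institute
(1995).

[Be] P. Belkale, \textit{The strange duality conjecture for generic curves},
J. Amer. Math. Soc. 21 (2008).

[Bo] J.-F. Boutot, \textit{Singularit\'es rationnelles et quotients par les
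groupes r\'eductifs}, Invent. Math. 88 (1987).

[C-G] H. Clemens, P. Griffiths, \textit{The intermediate Jacobian of the cubic
threefold}, Ann. of Math. 95 (1972).

[Co] A. Collino, \textit{The fundamental group of the Fano surface I, II},
Lecture Notes in Math. 947 (1982).

[D] S. Druel, \textit{Espace des modules des faisceaux de rang 2 semi-stables de
classes de Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la cubique de $\PP^4$},
Internat. Math. Res. Notices (2000), arXiv:math/0002058.

[E-S] G. Ellingsrud, S. A. Str\o mme, \textit{Towards the Chow ring of the
Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. 441 (1993).

[Fa] G. Faltings, \textit{Stable $G$-bundles and projective connections},
J. Algebraic Geom. 2 (1993).

[F-P] S. Feyzbakhsh, L. Pertusi, \textit{Serre-invariant stability conditions
and Ulrich bundles on cubic threefolds}, \'Epijournal G\'eom. Alg\'ebrique 7
(2023).

[F] T. Fujita, \textit{Classification theories of polarized varieties},
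Cambridge University Press (1990).

[H] R. Hartshorne, \textit{Generalized divisors on Gorenstein curves and a
theorem of Noether}, J. Math. Kyoto Univ. 26 (1986).

[H\"o] A. H\"oring, \textit{$M$-regularity of the Fano surface},
arXiv:0704.0558.

[Hu] D. Huybrechts, \textit{The geometry of cubic hypersurfaces}, Cambridge
University Press (2023).

[I-M] A. Iliev, D. Markushevich, \textit{The Abel--Jacobi map for a cubic
threefold and periods of Fano threefolds of degree 14}, Doc. Math. 5 (2000).

[J-S] D. Joyce, Y. Song, \textit{A theory of generalized Donaldson--Thomas
invariants}, Mem. Amer. Math. Soc. 217 (2012).

[Ki] A. King, \textit{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. 45 (1994).

[Ko1] J. Koll\'ar, \textit{Higher direct images of dualizing sheaves I}, Ann. of
Math. 123 (1986).

[Ko2] J. Koll\'ar, \textit{Projectivity of complete moduli}, J. Differential
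Geom. 32 (1990).

[K1] A. Kuznetsov, \textit{Derived categories of cubic and $V_{14}$ threefolds},
Proc. Steklov Inst. Math. 246 (2004).

[L-M-S] M. Lahoz, E. Macr\`i, P. Stellari, \textit{ACM bundles on cubic
threefolds}, arXiv:1502.02257.

[L-L-P-Z] C. Li, Y. Lin, L. Pertusi, X. Zhao, \textit{Higher dimensional moduli
spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

[L-Z] Z. Liu, S. Zhang, \textit{A note on Bridgeland moduli spaces and moduli
spaces of sheaves on $X_{14}$ and $Y_3$}, arXiv:2106.01961.

[M-O] A. Marian, D. Oprea, \textit{The level-rank duality for non-abelian theta
functions}, Invent. Math. 168 (2007).

[M-T] D. Markushevich, A. Tikhomirov, \textit{The Abel--Jacobi map of a moduli
component of vector bundles on the cubic threefold}, J. Algebraic Geom. 10
(2001).

[Mu] S. Mukai, \textit{Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math. J. 81 (1981).

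[P-P] G. Pareschi, M. Popa, \textit{Generic vanishing and minimal cohomology
classes on abelian varieties}, Math. Ann. 340 (2008).

[P-Y] L. Pertusi, S. Yang, \textit{Some remarks on Fano threefolds of index two
and stability conditions}, Int. Math. Res. Not. (2022).

[P] M. Popa, \textit{Verlinde bundles and generalized theta linear series},
Trans. Amer. Math. Soc. 354 (2002).

[Q] X. Qin, \textit{Bridgeland stability of minimal instanton bundles on Fano
threefolds}, J. Math. Soc. Japan 75 (2023).

[Sh] M. Shen, \textit{On relations among 1-cycles on cubic hypersurfaces},
J. Algebraic Geom. 23 (2014).
\par}
\end{document}
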